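\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title{\LARGE \bf An Elementary Proof of Integrability for the Bloch--Iserles Flow on the Symmetric Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof that the flow $\dot X=[X^2,N]$ on symmetric matrices is completely integrable whenever the skew-symmetric matrix $N$ has distinct eigenvalues. Involution follows from a trace identity, and independence from counting the roots of a polynomial in one variable. The dimension of the symplectic leaves comes out of the same argument, so no Casimir functions have to be found. One proof covers both Poisson structures of the system, for $N$ invertible or of nullity one. A separate limiting argument extends integrability on the Lie--Poisson leaves to every $N$.
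\end{abstract}

\section{Introduction}

This paper concerns the differential equation
\begin{equation}\label{BI}
\dot X=[X^2,N],
\end{equation}
in which $N\in\mathfrak{so}(n)$ is fixed and $X$ moves in the space $\Sym(n)$ of real symmetric $n\times n$ matrices. \cite{BlIs2006} showed that it is a Lie--Poisson system, found a Lax pair with parameter, and conjectured integrability. When $N$ is invertible, \eqref{BI} is the reduced geodesic equation of a left-invariant metric on the symplectic group.

The main theorem of \cite{BIMR2006} says that \eqref{BI} is completely integrable on the generic symplectic leaf if $N$ has distinct eigenvalues, $N$ being then invertible or of nullity one according to the parity of $n$. We prove this theorem below, with the same integrals, using only elementary linear algebra.

Three earlier arguments are known to us. \cite{BIMR2006} compute the dimension of the leaves from the structure of the underlying Lie algebra, obtain involution by iterating a bi-Hamiltonian recursion, and approach independence through the individual words in $X$ and $N$. For invertible $N$, \cite{BBIMR2009} give a second proof by mapping \eqref{BI} to a Mishchenko--Fomenko system, whose integrability is a theorem of \cite{MiFo1978}. \cite{LiTo2006} realize \eqref{BI} on coadjoint orbits of a loop group and obtain involution from $r$-matrix theory. Their orbits are the leaves of the frozen bracket defined below, rather than those of the Lie--Poisson bracket of \cite{BlIs2006}.

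The work of Li and Tomei is the closest to ours, and from it we take the idea of reducing independence to the linear independence of sums of words in $X$ and $N$. They test these sums on a diagonal matrix in geometric progression and a shift matrix, then perturb the shift and conjugate it to a skew-symmetric matrix. This gives independence for a generic \emph{pair} $(X,N)$ (their Lemma 4.1(d)), but does not tell which matrices $N$ occur. Evaluation at a diagonal and a banded matrix is also used for the Manakov integrals by \cite{DGJ2015}.

Our proof gains its simplicity at two points. First, we keep the given $N$ and let $X$ have eigenvalues $0,1,\dots,n-1$ along the flag generated by a cyclic vector of $N$. A word containing $X$ exactly $a$ times then has, as its leading coefficients, the values of a monic polynomial of degree $a$. Independence follows at once, with no perturbation, for every $N$ with distinct eigenvalues. Second, the gradients and the Hamiltonian vector fields of the integrals span orthogonal subspaces of $\Sym(n)$, of dimensions
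\[
n+(n-2)+\cdots\qquad\text{and}\qquad (n-1)+(n-3)+\cdots .
\]
These add up to $\dim\Sym(n)$, and this alone determines the dimension of the leaves. Loop groups, the symplectic Lie algebra, Casimir functions and the distinction between even and odd $n$ all drop out.

Section \ref{Poisson} recalls the two brackets and Section \ref{Lax} the integrals. The proof of the theorem occupies Sections \ref{Involution} and \ref{Independence}. Section \ref{Degenerate}, which that proof does not use, removes the hypothesis on $N$, and Section \ref{Conclusion} raises a remaining question.

\section{Poisson Structures}\label{Poisson}

Gradients and orthogonal complements in $\Sym(n)$ refer to the inner product $\ip{Y}{Z}=\tr(YZ)$. The commutator $YNZ-ZNY$ of the associative product $(Y,Z)\mapsto YNZ$ makes $\Sym(n)$ a Lie algebra. Its (minus) Lie--Poisson bracket, and the \emph{frozen} bracket obtained from it by setting $X=I$ in the Poisson tensor, are
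\[
\{f,g\}_N(X)=\ip{\nabla f}{B_X(\nabla g)},\qquad
\{f,g\}_{FN}(X)=\ip{\nabla f}{C(\nabla g)},
\]
where
\begin{equation}\label{tensors}
B_X(Y)=XYN-NYX,\qquad C(Y)=[Y,N].
\end{equation}
The tensors $B_X$ and $C$ are skew-adjoint operators on $\Sym(n)$. Each sends the gradient of a function to its Hamiltonian vector field, and its rank is the dimension of the symplectic leaf through $X$. Since $B_X(X)=C(X^2)=[X^2,N]$, equation \eqref{BI} is Hamiltonian for both brackets, with Hamiltonians $\frac12\tr X^2$ and $\frac13\tr X^3$ respectively.

\paragraph{Integrability on the generic leaf.} A system on a leaf of dimension $2m$ is \emph{completely integrable} if it has $m$ first integrals in involution whose differentials on the leaf, or equivalently whose Hamiltonian vector fields, are independent on an open dense subset of the leaf. A property holds on the \emph{generic leaf} if it holds on every leaf meeting some nonempty Zariski open set $\mathcal U\subset\Sym(n)$. Such a set is dense in $\Sym(n)$. It is also dense in each leaf that it meets, because the leaves, being coadjoint orbits of a connected group or affine subspaces, are connected analytic manifolds. It therefore suffices to check the rank of the tensor and the independence of the vector fields at the points of $\mathcal U$.

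\section{The Lax Matrix and the Integrals}\label{Lax}

Following \cite{Manakov1976} and \cite{BlIs2006}, put $L_\lambda=X+\lambda N$. Let $S_{a,b}$ be the sum of all $\binom{a+b}{a}$ words with $a$ letters $X$ and $b$ letters $N$, so that $S_{0,b}=N^b$ and
\[
L_\lambda^k=\sum_{a+b=k}\lambda^bS_{a,b}.
\]
Transposing gives $S_{a,b}^T=(-1)^bS_{a,b}$. For $0\le 2r<k$, define $h_{k,2r}(X)$ to be the coefficient of $\lambda^{2r}$ in $\frac1k\tr L_\lambda^k$. The derivative of $\frac1k\tr L_\lambda^k$ in the direction $Y$ is $\tr(L_\lambda^{k-1}Y)$, and $S_{a,2r}$ is symmetric, so
\begin{equation}\label{gradient}
\nabla h_{k,2r}=S_{k-1-2r,\,2r}.
\end{equation}
The integrals of \cite{BIMR2006} are, up to constant factors, the $h_{k,2r}$ with $k\le n-1$.

\section{Involution}\label{Involution}

In this section $N$ is arbitrary, and the formulas \eqref{tensors} are applied to all square matrices $Y$. Identity \eqref{recursion} below is the recursion relation of \cite{BIMR2006}. The proof of \eqref{orthogonal} is the classical two-parameter device of the argument shift method (\cite{MiFo1978}).

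\begin{proposition}\label{involution}
For all $a,b,a',b'\ge0$,
\begin{gather}
B_X(S_{a,b})=[S_{a+1,b},N],\label{recursion}\\
\tr\big(S_{a,b}\,[S_{a',b'},N]\big)=0.\label{orthogonal}
\end{gather}
Hence the $h_{k,2r}$ are in involution for both brackets, and are first integrals of \eqref{BI}.
\end{proposition}

\begin{proof}
Replacing $X$ by $L_\lambda$ does not change $XYN-NYX$. Thus $B_X(L_\lambda^k)=[L_\lambda^{k+1},N]$, and \eqref{recursion} follows by comparing coefficients. Next, $(\lambda-\mu)N=L_\lambda-L_\mu$, so
\[
(\lambda-\mu)\tr\big(L_\lambda^k[L_\mu^l,N]\big)
=\tr\big(L_\lambda^k[L_\mu^l,L_\lambda]\big)
=\tr\big(L_\mu^l[L_\lambda,L_\lambda^k]\big)=0.
\]
Dividing by $\lambda-\mu$ and comparing coefficients gives \eqref{orthogonal}. By \eqref{gradient} and \eqref{recursion}, either bracket of two of the $h_{k,2r}$ has the form \eqref{orthogonal}. Finally, the Hamiltonian $\frac12\tr X^2$ is $h_{2,0}$.
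\end{proof}

\section{Independence}\label{Independence}

We now assume that $N$ has distinct eigenvalues. Its minimal polynomial then has degree $n$, so there is a vector $v\in\mathbb R^n$ for which the vectors $v_j=N^jv$, $0\le j\le n-1$, form a basis.

\begin{lemma}\label{key}
There is a matrix $X\in\Sym(n)$ for which the $S_{a,b}$ with $a+b\le n-1$ are linearly independent.
\end{lemma}

\begin{proof}
Let $F_j$ be the span of $v_0,\dots,v_{j-1}$, with $F_0=0$, and let $u_j$ be the component of $v_j$ orthogonal to $F_j$. The $u_j$ form an orthogonal basis, so $Xu_j=ju_j$ defines a symmetric matrix. We have
\[
XF_j\subset F_j,\qquad Xv_j\equiv jv_j \pmod{F_j},\qquad\text{and}\qquad NF_j\subset F_{j+1},\qquad Nv_j=v_{j+1},
\]
the last two for $j\le n-2$. Therefore, if $j+b\le n-1$, a word with $a$ letters $X$ and $b$ letters $N$ sends $v_j$ to
\[
(j+t_1)\cdots(j+t_a)\,v_{j+b}\pmod{F_{j+b}},
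\]
where $t_i$ is the number of letters $N$ to the right of the $i$th letter $X$. Summing over the words,
\begin{equation}\label{leading}
S_{a,b}\,v_j\equiv g_{a,b}(j)\,v_{j+b}\pmod{F_{j+b}},\qquad 0\le j\le n-1-b,
\end{equation}
where $g_{a,b}$ is a sum of monic polynomials of degree $a$, and so has degree exactly $a$.

Suppose that $\sum c_{a,b}S_{a,b}=0$ is a nontrivial relation, and fix the largest $b$ for which some $c_{a,b}\neq0$. Apply the relation to $v_j$, where $0\le j\le n-1-b$. The terms with smaller second index lie in $F_{j+b}$, so \eqref{leading} gives $\sum_a c_{a,b}\,g_{a,b}(j)=0$. The polynomial $\sum_a c_{a,b}\,g_{a,b}$ thus has $n-b$ roots. But its degree is at most $n-1-b$, and it is nonzero because the $g_{a,b}$ have different degrees. This is a contradiction.
\end{proof}

Let $\mathcal U$ be the set of all $X$ with the property in Lemma \ref{key}. It is nonempty, and it is Zariski open since the entries of $S_{a,b}$ are polynomials in $X$.

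\begin{theorem}\label{main}
Let $N\in\mathfrak{so}(n)$ have distinct eigenvalues, and put $m=\lfloor n^2/4\rfloor$. At every $X\in\mathcal U$:
\begin{itemize}
\item[{\rm (i)}] the gradients of the $h_{k,2r}$ with $k\le n$ are linearly independent;
\item[{\rm (ii)}] there are $m$ functions $h_{k,2r}$ with $k\le n-1$, and their Lie--Poisson Hamiltonian vector fields, which are also the frozen Hamiltonian vector fields of the $h_{k+1,2r}$, are linearly independent;
\item[{\rm (iii)}] both Poisson tensors have rank $2m$.
\end{itemize}
Consequently \eqref{BI} is completely integrable on the generic leaf of either bracket.
\end{theorem}

\begin{proof}
Consider the subspaces of $\Sym(n)$
\begin{align*}
V&=\operatorname{span}\{S_{a,b}: b\text{ even},\ a+b\le n-1\},\\
W&=\operatorname{span}\{[S_{a,b},N]: b\text{ even},\ a+b\le n-1,\ a\ge1\}.
\end{align*}
By \eqref{gradient} and \eqref{recursion}, the listed generators of $V$ are the gradients in (i), and those of $W$ are the vector fields in (ii). The former are independent by the definition of $\mathcal U$. For the latter, suppose that a combination $Y$ of the $S_{a,b}$ with $a\ge1$ and $a+b\le n-1$ commutes with $N$. Since $N$ has distinct eigenvalues, $Y$ is also a combination of the powers $N^b=S_{0,b}$, $b\le n-1$. As $X\in\mathcal U$, all the coefficients vanish. Counting the generators for $b=0,2,\dots$, we get
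\[
\dim V=n+(n-2)+\cdots,\qquad \dim W=(n-1)+(n-3)+\cdots=m,
\]
where each sum runs over its positive terms. This proves (i) and (ii), and shows that
\[
\dim V+\dim W=1+2+\cdots+n=\dim\Sym(n).
\]

Let $\Pi$ be either $B_X$ or $C$. Proposition \ref{involution} gives $W\subset\Pi(V)\subset V^\perp$, and the dimensions force $W=\Pi(V)=V^\perp$. Since $\Pi$ is skew-adjoint,
\[
\ker\Pi=(\operatorname{im}\Pi)^\perp\subset W^\perp=V.
\]
Thus $\ker\Pi$ is the kernel of the surjection $\Pi:V\to W$, and has dimension $\dim V-\dim W$. Hence $\rank\Pi=2\dim W=2m$, which is (iii). The last assertion follows from (ii), (iii) and Proposition \ref{involution}.
\end{proof}

This completes the proof of the theorem of \cite{BIMR2006}: it is the case $n=2p$, $m=p^2$ when $N$ is invertible, and the case $n=2p+1$, $m=p(p+1)$ when $N$ has nullity one.

\section{The Degenerate Case}\label{Degenerate}

Theorem \ref{main} also yields integrability when $N$ has repeated eigenvalues, provided that the integrals are replaced by suitable limits. The idea of taking such limits comes from the theory of Mishchenko--Fomenko algebras (\cite{Vinberg1991}; see also \cite{MoYa2017}), and the first step below is the argument of the lemma of \cite{Ziglin1982}. We know of no earlier proof of the result for singular $N$ with repeated eigenvalues.

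\begin{theorem}\label{all}
Let $N\in\mathfrak{so}(n)$ have rank $2p$ and nullity $d$, and put $\ell=p(p+d)$. The generic leaf of $\{\cdot,\cdot\}_N$ has dimension $2\ell$, and \eqref{BI} is completely integrable on it, with polynomial integrals.
\end{theorem}

\begin{proof}
Write $m_n=\lfloor n^2/4\rfloor$, so that $\ell=m_n-m_d$. Call a subspace $U$ \emph{isotropic} for a skew-adjoint operator $\Pi$ if $\Pi(U)\subset U^\perp$. In that case
\begin{equation}\label{isotropic}
\rank\Pi\le\dim\Pi(U)+\codim U\le2\codim U.
\end{equation}
Let $J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ and choose an orthonormal basis in which $N=\diag(\nu_1J,\dots,\nu_pJ,0_d)$. Let $M=\diag(J,2J,\dots,\lfloor n/2\rfloor J)$, completed by a zero row and column if $n$ is odd. Then $N+\epsilon M$ has distinct eigenvalues for all but finitely many $\epsilon$. Its Lie--Poisson tensor is $B_X+\epsilon B^M_X$, where $B^M_X(Y)=XYM-MYX$.

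\medskip\noindent\emph{Step 1: the integrals.} Put $s=\dim\Sym(n)-m_n$. Consider $s$-tuples of real polynomials $f_i(\epsilon,X)$ such that
\begin{itemize}
\item[(a)] for every $\epsilon$ they commute with each other and with $\tr X^2$ under $\{\cdot,\cdot\}_{N+\epsilon M}$;
\item[(b)] $\Omega=\mathbf df_1\wedge\cdots\wedge\mathbf df_s$ is not identically zero, the differentials being taken in $X$.
\end{itemize}
The $h_{k,2r}$ with $k\le n$, formed with $N+\epsilon M$, are such a tuple, by Proposition \ref{involution} and Theorem \ref{main}(i). Choose a tuple for which the power of $\epsilon$ dividing $\Omega$ is least, and put $f_i^0=f_i(0,\cdot)$.

We claim that $\epsilon$ does not divide $\Omega$. Otherwise, by the Jacobian criterion, there is a nonzero polynomial $Q$ with $Q(f^0_1,\dots,f^0_s)=0$. Take $Q$ of least degree, so that $\partial_iQ(f^0_1,\dots,f^0_s)\ne0$ for some $i$. Replacing $f_i$ by the polynomial $Q(f_1,\dots,f_s)/\epsilon$ preserves (a) and multiplies $\Omega$ by $\partial_iQ(f_1,\dots,f_s)/\epsilon$. This lowers the power of $\epsilon$ by one, a contradiction. Thus the $f_i^0$ are first integrals of \eqref{BI} in involution, and the span $V_X$ of their gradients has dimension $s$ for generic $X$.

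\medskip\noindent\emph{Step 2: an isotropic subspace.} Let $K\cong\Sym(d)$ consist of the symmetric matrices supported in the lower right $d\times d$ block. Then $B_X(K)=0$, so $U=V_X+K$ is isotropic for $B_X$. If $Y,Z\in V_X\cap K$, write them as the values at $\epsilon=0$ of combinations $Y_\epsilon,Z_\epsilon$ of the $\nabla f_i(\epsilon,X)$ with constant coefficients. By (a),
\[
\ip{Y_\epsilon}{B_X(Z_\epsilon)}+\epsilon\ip{Y_\epsilon}{B_X^M(Z_\epsilon)}=0.
\]
The first term is $O(\epsilon^2)$ because $Y,Z\in\ker B_X$. Hence $\ip{Y}{B_X^M(Z)}=0$. On $K$, this form is the Lie--Poisson tensor of $\Sym(d)$ defined by the lower right blocks of $M$ and $X$. That block of $M$ has distinct eigenvalues, so for generic $X$ the form has rank $2m_d$ by Theorem \ref{main}(iii). By \eqref{isotropic}, $V_X\cap K$ has codimension at least $m_d$ in $K$. Therefore $\dim U\ge s+m_d$, that is, $\codim U\le\ell$.

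\medskip\noindent\emph{Step 3: the rank.} At $X=\diag(\nu_1I_2,\frac{\nu_2}{2}I_2,\dots,\frac{\nu_p}{p}I_2,I_d)$ we have $B_X(Y)=X[Y,R]X$, where $R=\diag(J,2J,\dots,pJ,0_d)$. The symmetric matrices commuting with $R$ are the $\diag(y_1I_2,\dots,y_pI_2,D)$ with $D\in\Sym(d)$. So at this point
\[
\rank B_X=\tfrac12n(n+1)-p-\tfrac12d(d+1)=2\ell,
\]
and consequently $\rank B_X\ge2\ell$ for generic $X$. By Step 2, both inequalities in \eqref{isotropic} are then equalities for $\Pi=B_X$, with $\codim U=\ell$. Thus $\rank B_X=2\ell$ and $\dim B_X(V_X)=\dim B_X(U)=\ell$ for generic $X$. Some $\ell$ of the $f_i^0$ therefore have independent Hamiltonian vector fields at one point, and hence on a nonempty Zariski open set.
\end{proof}

\section{Conclusion and Future Work}\label{Conclusion}

For $N$ with distinct eigenvalues, the integrability of \eqref{BI} rests on the two identities of Proposition \ref{involution} and the degree count of Lemma \ref{key}. For other $N$, the integrals of Theorem \ref{all} are produced by a limiting procedure, and it would be useful to have closed formulas for them.

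\end{document}
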